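\documentclass[11pt,authoryear]{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\Pn}{\P_{\bf n}}
\newcommand{\En}{\E_{\bf n}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\ESF}{{\rm ESF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toL}{\,{\buildrel {d} \over \longrightarrow}\,}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{A sampling formula for latent mutations under selection of any strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

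\begin{abstract}
A sample of size $n$ from a stationary two-allele Wright-Fisher diffusion, with recurrent mutation and selection parameter $\alpha$, contains $n_1$ copies of allele $A_1$. We give an explicit approximation to the law of the partition of these copies by mutational origin. Its total variation error is at most $Cn_1/(n+|\alpha|)$, where $C$ depends only on the mutation rates, and this order is attained. When $n_1$ is fixed and $\alpha/n\to\ta$, a binomial number of lineages, with success probability $\min(\ta_+,1)$, descend from one ancient mutation. This corrects a theorem of Fan and Wakeley, which asserts the Ewens sampling formula for $0<\ta<1$, and settles the critical case $\ta=1$. For all parameter values, we determine the distance from the Ewens sampling formula up to constant factors. We also obtain the age of the oldest latent mutation of a favored allele, and treat common alleles under strong selection. Together the results give the asymptotic law of the partition whenever the allele is rare or selection is strong.
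\end{abstract}

\begin{keyword}
Recurrent mutation \sep selection \sep Ewens sampling formula \sep coalescent \sep Wright-Fisher diffusion \sep total variation
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

When mutation is recurrent, the $n_1$ copies of an allele $A_1$ found in a sample of size $n$ need not have a common origin. Tracing each copy back to its most recent mutation divides the copies into classes, one for each \emph{latent} mutation. We write $\Pi$ for this random partition of $[n_1]=\{1,\ldots,n_1\}$ and $K_1$ for its number of blocks. For a rare neutral allele in a large sample, \citet{WakeleyEtAl2023} showed that $K_1$ is distributed as the number of blocks under the sampling formula of \citet{Ewens1972},
\begin{equation}\label{eq:esf}
\ESF(\pi)=\frac{\theta_1^{|\pi|}}{\theta_1(\theta_1+1)\cdots(\theta_1+n_1-1)}\prod_{\sigma\in\pi}(|\sigma|-1)!\,,
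\end{equation}
where $\theta_1$ is the scaled rate of mutation to $A_1$. In this paper we determine when \eqref{eq:esf} survives selection, and what replaces it when it does not.

We use the model of \citet{FanWakeley2024}. There are two alleles, and the population frequency of $A_1$ solves
\begin{equation}\label{eq:sde}
dX_t=v(X_t)\,dt+\sqrt{X_t(1-X_t)}\,dW_t,\qquad v(x)=\tfrac12\big[\theta_1(1-x)-\theta_2x+\alpha x(1-x)\big].
\end{equation}
The mutation parameters $\theta_1,\theta_2>0$ are fixed, and $\alpha\in\R$ is the scaled selective advantage of $A_1$. The population is at stationarity. We condition on a sample having $n_1\ge1$ copies of $A_1$ and $n_2=n-n_1\ge1$ copies of $A_2$, and denote the conditional probability by $\Pn$.

Fan and Wakeley keep $n_1$ fixed and study three scenarios: (i) $|\alpha|\to\infty$ with $n$ fixed, (ii) $n\to\infty$ with $\alpha$ fixed, and (iii) $n\to\infty$ with $\alpha/n\to\ta$. Scenario (i) goes back to \citet{Wakeley2008} and has been extended to many alleles by \citet{FaveroJenkins}. Scenario (ii) is related to the results of \citet{JoyceTavare1995} and \citet{Joyce1995} on the insensitivity of rare alleles to selection of fixed strength. For scenario (iii), Fan and Wakeley state a dichotomy: $K_1$ has the Ewens limit when $\ta<1$ (their Theorem~4), and $K_1\to1$ when $\ta>1$ (their Theorem~5). They leave the case $\ta=1$ open.

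We find that the first statement fails for $0<\ta<1$ and that the transition is continuous. Let $\xi_k^\circ$ be independent Bernoulli variables with means
\begin{equation}\label{eq:eta0}
\eta_k^\circ=\frac{\theta_1}{\theta_1+k-1},\qquad k\ge1 .
\end{equation}
Then for every $\ta\in[-\infty,\infty]$,
\begin{equation}\label{eq:Klimit}
K_1\toL 1+\sum_{k=\max(B,1)+1}^{n_1}\xi_k^\circ,\qquad B\sim{\rm Bin}\big(n_1,\min(\ta_+,1)\big),
\end{equation}
with $B$ independent of the $\xi_k^\circ$. For example, if $n_1=2$ and $0\le\ta\le1$, the probability of two latent mutations tends to $(1-\ta^2)\,\theta_1/(1+\theta_1)$. The reason is that a strongly favored allele which is rare today was close to fixation a short time ago. Lineages which reach back to that time no longer mutate before they coalesce.

The limit \eqref{eq:Klimit} follows from an estimate that holds for all $n_1$, $n_2$ and $\alpha$. Its small parameter is
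\begin{equation}\label{eq:eps}
\eps=\frac{n_1}{n+|\alpha|}.
\end{equation}
Theorem~\ref{T:main} approximates the law of $\Pi$ by an explicit urn model, with total variation error at most $C\eps$. This covers the three scenarios at once, and it covers every rare allele, $n_1=o(n)$, uniformly in $\alpha$. Theorem~\ref{T:ewens} gives matching upper and lower bounds on the distance between $\Pi$ and \eqref{eq:esf}, and hence a necessary and sufficient condition for the Ewens approximation. Theorem~\ref{T:age} gives the age distribution of the oldest latent mutation with error $C/\alpha$, for arbitrary sample counts. Theorem~\ref{T:common} treats the remaining case of strong selection, in which $\eps$ does not tend to zero.

Our main tool is a comparison with a Feller diffusion with immigration. The time change behind it, and the Poisson number of infinite lines of descent in that diffusion, were used to study selective sweeps by \citet{EtheridgeEtAl2006} and \citet{HermissonPfaffelhuber2008}. The Ewens approximation for the origins of an allele at the end of a sweep is due to \citet{PenningsHermisson2006}, and \citet{BurdenGriffiths2024} study sample genealogies in Feller diffusions. Here we use the Feller diffusion to build functions which are nearly harmonic for the conditional ancestral process. The error can then be bounded one ancestral event at a time, over an unbounded time interval.

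Throughout, $c$ and $C$ are positive constants which depend only on $\theta_1,\theta_2$ and may change from line to line. We write $x^{(j)}$ and $x_{[j]}$ for rising and falling factorials, $x_+=\max(x,0)$, and $x/0=\infty$ for $x>0$. The total variation distance between laws is $\dtv$.

\section{Posterior population frequencies}\label{sec:freqs}

Put $m_1=n_1+\theta_1$, $m_2=n_2+\theta_2$ and $m=m_1+m_2$. Under $\Pn$, the present frequency $p_0$ of $A_1$ has density proportional to
\begin{equation}\label{eq:post}
x^{m_1-1}(1-x)^{m_2-1}e^{\alpha x},\qquad 0<x<1 .
\end{equation}
Let $\bar p=\En[p_0]$. The success probability in our sampling formula is
\begin{equation}\label{eq:a}
a=\frac{\alpha_+(1-\bar p)}{m_2}=\frac{\alpha_+}{m}\,\frac{{}_1F_1(m_1;m+1;\alpha)}{{}_1F_1(m_1;m;\alpha)},
\end{equation}
where ${}_1F_1$ is the confluent hypergeometric function.

\begin{lemma}[Posterior estimates]\label{L:post}
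The following hold for all $n_1,n_2\ge1$ and $\alpha\in\R$.
\begin{itemize}
\item[(i)] ${\rm Var}_{\bf n}(p_0)\le\bar p^{\,2}/m_1$ and $\En[1/(1-p_0)]\le C/(1-\bar p)$.
\item[(ii)] $\En[1/p_0]\le C/\eps$. If $\alpha\le n/2$, then $\En[p_0^2]\le C\eps^2$.
\item[(iii)] If $|\alpha|\le n/2$, then $\En|p_0-n_1/n|\le C\eps\,(|\alpha|/n+n_1^{-1/2})$.
\item[(iv)] If $\alpha>0$, then $0<a<\min(1,\alpha/m_2)$,
\[
1-a=\frac{m_1-1}{m_2}\,\En\Big[\frac{1-p_0}{p_0}\Big]\qquad\text{and}\qquad(1-a)(\alpha-m_2a)\le m_1a .
\]
In particular, $|a-\min(1,\alpha/m_2)|\le\sqrt{m_1/m_2}$.
\end{itemize}
\end{lemma}

This lemma is proved in \ref{sec:proofs}.

\section{Conditional coalescence in a random background}\label{sec:bes}

A \emph{configuration} $\omega$ is a partition of $[n_1]$ whose blocks are either active or frozen. An active block is an ancestral lineage of type $A_1$ which has not yet been traced back to a mutation. The number $k$ of active blocks is the \emph{level}. We start from the following description of the ancestry, due to \citet{BartonEtAl2004} and stated for the conditioned sample in \citet[Proposition~1]{FanWakeley2024}.

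\begin{prop}[Conditional ancestral process]\label{P:process}
Under $\Pn$, the frequency $(p_t)_{t\ge0}$ of $A_1$ backward in time solves \eqref{eq:sde} with initial density \eqref{eq:post}. The configuration $\omega_t$ starts from $n_1$ active singletons. Given the path $p$, each pair of active blocks merges at rate $1/p_t$, and each active block mutates and is frozen at rate $\theta_1(1-p_t)/(2p_t)$. The final partition is $\Pi$.
\end{prop}

On the clock $\int_0^t du/p_u$, the process $\log p$ has bounded drift and diffusion coefficients. This clock therefore diverges as $t$ approaches the first zero of $p$, and all events occur while $p>0$. Let $k_t$ be the level at time $t$, let $T_k$ be the time at which it falls from $k$ to $k-1$, and let $P_k=p_{T_k}$. The partition $\Pi$ is determined at time $T_2$, and $T_1$ is the age of the oldest latent mutation.

Put $r_k=k(k+\theta_1-1)/2$. At level $k$, the total rate of events and the probability that an event is a mutation are
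\[
\Lambda_k(p)=\binom k2+\frac{1-p}{p}\,r_k,\qquad h_k(p)=\frac{\theta_1(1-p)}{\theta_1(1-p)+k-1}.
\]
Note that $h_k(0)=\eta_k^\circ$. For $k\ge2$ we have
\begin{equation}\label{eq:rates}
\Lambda_k(p)\ge\frac1p\binom k2,\qquad \frac ck\le -h_k'(p)\le\frac Ck .
\end{equation}
The generator of $(\omega_t,p_t)$ is
\[
\cG F=\tfrac12p(1-p)\,\partial_p^2F+v(p)\,\partial_pF+\Lambda_k(p)\big[(1-h_k(p))F^{\rm c}+h_k(p)F^{\rm m}-F\big],
\]
where $F^{\rm c}$ and $F^{\rm m}$ are the averages of $F(\cdot,p)$ over the configurations reached by one coalescence and by one mutation. For $g\ge0$ and a stopping time $\tau\le T_2$, the compensation formula gives
\begin{equation}\label{eq:comp}
\En\int_0^\tau g(k_t,p_t)\,dt=\sum_{k=2}^{n_1}\En\Big[\frac{g(k,P_k)}{\Lambda_k(P_k)};\,T_k\le\tau\Big].
\end{equation}

We encode partitions using the urn of \citet{Hoppe1984}. Given marks $\xi_2,\ldots,\xi_k\in\{0,1\}$, attach each vertex $j\in\{2,\ldots,k\}$ to an independent uniform parent in $[j-1]$. Delete the edge from $j$ to its parent if $\xi_j=1$, and relabel the vertices by a uniform permutation. Call the partition into connected components $\cH(\xi)$.

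If the active blocks are numbered in uniformly random order, an event at level $k$ can be realized by freezing block $k$, or by merging it into a uniformly chosen lower block. The order of the remaining blocks is again uniform. Hence $\Pi$ has the law of $\cH(\xi)$ where, given $(P_k)$, the marks $\xi_2,\ldots,\xi_{n_1}$ are independent with means $h_k(P_k)$.

For a sequence $\eta=(\eta_j)$ and an integer $b\ge0$, let $\cH_k(\eta,b)$ be the partition $\cH(\xi)$ of $[k]$ obtained from independent marks with
\[
\xi_j=0\quad\text{for }2\le j\le b,\qquad \P(\xi_j=1)=\eta_j\quad\text{for }j>\max(b,1).
\]
Thus the last $b$ lineages coalesce without mutating. For $b\le1$, the partition $\cH_k(\eta^\circ,b)$ has the Ewens law on $[k]$. For $1\le b\le k$, multiplying the urn probabilities shows that $\cH_k(\eta^\circ,b)$ equals $\pi$, with the first $b$ vertices in a specified block $\sigma\in\pi$, with probability
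\begin{equation}\label{eq:urn}
\frac{\binom{|\sigma|}{b}}{\binom kb}\,\frac{b^{(|\sigma|-b)}\prod_{\sigma'\ne\sigma}\theta_1(|\sigma'|-1)!}{(\theta_1+b)^{(k-b)}}
=\ESF(\pi)\,\frac{\binom{|\sigma|}{b}}{\binom kb}\,\frac{(\theta_1+1)^{(b-1)}}{(b-1)!}.
\end{equation}

\subsection{The number of ancient lineages}\label{sec:ancient}

For $k\ge0$ and $\lambda\ge0$, define a law $\sP_{k,\lambda}$ for a pair $(N,B)$ as follows. The variable $N$ is Poisson with mean $\lambda$ and, given $N$, the probability that $B=b$ is
\begin{equation}\label{eq:w}
w(b\mid k,N)=\frac{k_{[b]}\,N_{[b]}}{b!}\,\frac{\Gamma(\theta_1+k)\,\Gamma(\theta_1+N)}{\Gamma(\theta_1+b)\,\Gamma(\theta_1+k+N)}.
\end{equation}
This kernel counts the lines of descent represented in a subsample; compare \citet{SaundersEtAl1984}. One may think of $N$, with $\lambda=\alpha p$, as the number of lines in the population which reach back to the time when $A_1$ was common. Then $B$ is the number of them ancestral to $k$ sampled copies. The proofs use only the properties in the next lemma.

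Let $Qf(b)=r_b\,[f(b-1)-f(b)]$, with $Qf(0)=0$. Call a function $f:\Z_+\to[0,1]$ \emph{regular} if $|f(b)-f(b-1)|\le\eta_b^\circ$ for all $b\ge1$.

\begin{lemma}[Properties of $B$]\label{L:B}
Let $k\ge1$, and write $\tilde f(k,\lambda)=\sE_{k,\lambda}[f(B)]$.
\begin{itemize}
\item[(i)] $B$ is stochastically increasing in $k$ and in $\lambda$, and
\[
r_k\big[\tilde f(k-1,\lambda)-\tilde f(k,\lambda)\big]=\sE_{k,\lambda}[Qf(B)]=-\tfrac12\big[\lambda^2\partial_\lambda^2+\lambda(\theta_1+\lambda)\partial_\lambda\big]\tilde f(k,\lambda).
\]
\item[(ii)] $\sE_{k,\lambda}[B_{[j]}]=k_{[j]}\,\lambda^j\,\sE_{k,\lambda}\big[1/(\theta_1+k+N)^{(j)}\big]$ for $j\ge1$.
\item[(iii)] If $f$ is regular, then $|\sE_{k,\lambda}[Qf(B)]|\le C\lambda$ and $|\lambda\partial_\lambda\tilde f|\le C\min(\lambda,k/\lambda)$. If $f(b)=\one_{\{b\ge1\}}$, then $|\lambda\partial_\lambda\tilde f|\le C/\lambda$.
\item[(iv)] The laws of $\cH_k(\eta^\circ,B)$ under $\sP_{k,\lambda}$, $k\ge1$, are consistent under restriction. Two given elements lie in different blocks with probability $\eta_2^\circ\,\sP_{2,\lambda}(B\le1)\le C/\lambda$.
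\end{itemize}
\end{lemma}

Averaging over the posterior frequency gives a law which is close to binomial.

\begin{lemma}[Binomial approximation]\label{L:bin}
Let $\alpha>0$, and let $B^*$ have the law $\P(B^*=b)=\En[\sP_{n_1,\alpha p_0}(B=b)]$. Then $\E[B^*]=n_1a$ and
\begin{equation}\label{eq:rho}
\P(B^*=b)=\binom{n_1}{b}\rho_b,\qquad\rho_b=\frac{\alpha^b}{m^{(b)}}\,\frac{{}_1F_1(\theta_1+b;m+b;\alpha)}{{}_1F_1(m_1;m;\alpha)}.
\end{equation}
If $\widehat B\sim{\rm Bin}(n_1,a)$, then $|\E f(B^*)-\E f(\widehat B)|\le C\eps$ for every regular $f$.
\end{lemma}

Lemmas~\ref{L:B} and~\ref{L:bin} are proved in \ref{sec:proofs}. For $\alpha\le0$ we set $B^*=0$.

The connection with the ancestral process is the following identity. If $\alpha>0$ and $\lambda=\alpha p$, then
\begin{equation}\label{eq:split}
\tfrac12p(1-p)\partial_p^2+v(p)\partial_p=\frac{1-p}{2p}\big[\lambda^2\partial_\lambda^2+\lambda(\theta_1+\lambda)\partial_\lambda\big]-\frac{\theta_2}{2}\lambda\partial_\lambda .
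\end{equation}
When $\cG$ is applied to $\tilde f(k,\alpha p)$, the terms carrying the factor $(1-p)/p$ cancel by Lemma~\ref{L:B}(i). What remains is
\begin{equation}\label{eq:key}
\cG\big[\tilde f(k,\alpha p)\big]=\frac1{r_k}\binom k2\,\sE_{k,\lambda}[Qf(B)]-\frac{\theta_2}{2}\,\lambda\partial_\lambda\tilde f(k,\lambda).
\end{equation}
We will also use $V_j(k,p)=k_{[j]}\,p^j/(\theta_1+k)^{(j)}$ for $j=1,2$. These satisfy $r_k[V_j(k-1,p)-V_j(k,p)]=-r_jV_j(k,p)$, and so for every $\alpha\in\R$,
\begin{equation}\label{eq:V}
\cG V_j=\Big[\frac j2\big(\alpha(1-p)-\theta_2\big)-\frac{r_j}{r_k}\binom k2\Big]V_j .
\end{equation}

\begin{lemma}[Frequencies at ancestral events]\label{L:mom}
Let $n_1\ge2$ and $\mu(k,p)=\min(p,k/\alpha_+)$. Then $\En[\mu(k_\tau,p_\tau)]\le C\eps$ for every stopping time $\tau\le T_2$, and
\[
\En[\mu(k,P_k)]\le C\eps\quad(k\ge2),\qquad\En[\mu(k,P_k)^2]\le C\eps^2\quad(k\ge3).
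\]
Also $n_1a\le C\alpha_+\eps$. If $\alpha<0$, then $\En\int_0^{T_2}p_t(1-p_t)\,dt\le C\eps/|\alpha|$.
\end{lemma}

\begin{proof}
For $j=1,2$ let $M_j(k,p)=\alpha^{-j}\sE_{k,\alpha p}[B_{[j]}]$ if $\alpha>0$, and $M_j=V_j$ otherwise. Then $\cG M_j\le0$, by \eqref{eq:key} and Lemma~\ref{L:B}(i) in the first case and by \eqref{eq:V} in the second. Lemma~\ref{L:B}(ii), Jensen's inequality and $B\le k$ give, for $k\ge j$,
\[
c\,\mu(k,p)^j\le\frac{k_{[j]}\,p^j}{(\theta_1+k+\alpha_+p)^{(j)}}\le M_j(k,p)\le\mu(k,p)^j .
\]
Moreover $\En[\mu(n_1,p_0)^2]\le C\eps^2$. This is Lemma~\ref{L:post}(ii) if $\alpha\le n/2$, and otherwise $n_1/\alpha\le3\eps$. Optional stopping and the inequality $\mu(k,p)\le2\mu(k-1,p)$ now give the first three bounds. The fourth follows from $n_1a=\alpha_+\En[M_1(n_1,p_0)]$. The last follows from $\cG V_1\le-c|\alpha|\,p(1-p)$.
\end{proof}

\subsection{Rare allele, arbitrary selection}\label{sec:main}

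Define
\begin{equation}\label{eq:xk}
x_k=\Big(\frac n{n_1}+\frac{|\alpha|}{k}\Big)^{-1},\qquad\eta_k=\frac{\theta_1(1-x_k)}{\theta_1(1-x_k)+k-1},\qquad 2\le k\le n_1 .
\end{equation}
Then $x_k\le\min(\eps,k/|\alpha|)$. The difference between $\eta_k=h_k(x_k)$ and $\eta_k^\circ$ matters only when $n_1$ is large. We also put
\[
\ell=\max(1,|\alpha|\eps).
\]

\begin{thm}[Sampling formula for latent mutations]\label{T:main}
Let $\widehat\Pi=\cH_{n_1}(\eta,\widehat B)$, where $\eta$ is given by \eqref{eq:xk} and $\widehat B\sim{\rm Bin}(n_1,a)$ is independent of the urn, with $a$ given by \eqref{eq:a}. For all $n_1\ge2$, $n_2\ge1$ and $\alpha\in\R$,
\[
\dtv(\Pi,\widehat\Pi)\le\frac{C\,n_1}{n+|\alpha|}.
\]
\end{thm}

\begin{proof}
Fix a function $\Phi$ from partitions of $[n_1]$ to $[0,1]$.

\emph{Step 1: a nearly harmonic function.} For a configuration $\omega$ at level $k\ge1$, let $f(\omega,b)$ be the expected value of $\Phi$ after the active blocks of $\omega$ are merged according to $\cH_k(\eta,b)$. Changing $b-1$ to $b$ affects at most the mark $\xi_b$, so $f(\omega,\cdot)$ is regular. With $\lambda=\alpha_+p$, set
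\[
F(\omega,p)=\sE_{k,\lambda}[f(\omega,B)].
\]
Let $F_\circ$ be defined in the same way with $\eta^\circ$ in place of $\eta$. Both functions are smooth in $p$, and both equal $\Phi(\Pi)$ at time $T_2$.

Let $k\ge2$. For $b\le k-1$, conditioning on the last vertex of the urn gives $f=(1-\eta_k)f^{\rm c}+\eta_kf^{\rm m}$. Hence $(1-\eta_k)F^{\rm c}+\eta_kF^{\rm m}=\sE_{k-1,\lambda}[f(\omega,B)]$, and Lemma~\ref{L:B}(i) yields
\begin{equation}\label{eq:onestep}
r_k\big[(1-\eta_k)F^{\rm c}+\eta_kF^{\rm m}-F\big]=\sE_{k,\lambda}[Qf(\omega,B)].
\end{equation}
The cancellation which gave \eqref{eq:key} now gives
\[
\cG F=\frac1{r_k}\binom k2\sE_{k,\lambda}[Qf(\omega,B)]-\frac{\theta_2}{2}\,p\,\partial_pF+\Lambda_k(p)\big(h_k(p)-\eta_k\big)(F^{\rm m}-F^{\rm c}).
\]
This also holds for $\alpha\le0$, when $B=0$ and the first two terms vanish. By Lemma~\ref{L:B}(iii) and \eqref{eq:rates},
\begin{equation}\label{eq:GF}
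|\cG F|\le C\alpha_+p+C\Lambda_k(p)\,\frac{|p-x_k|}{k}.
\end{equation}

\emph{Step 2: a bound that is uniform in the frequency.} Suppose $\alpha>0$. We claim that, for the process started from any $(\omega,p)$ at level $k$ with $p>0$,
\begin{equation}\label{eq:strong}
\big|\E_{\omega,p}[\Phi(\Pi)]-F(\omega,p)\big|\le Ck/\alpha .
\end{equation}
The jump part of $\cG F_\circ$ is
\[
\binom k2(F_\circ^{\rm c}-F_\circ)+\frac{1-p}{p}\,r_k\big[(1-\eta_k^\circ)F_\circ^{\rm c}+\eta_k^\circ F_\circ^{\rm m}-F_\circ\big].
\]
By \eqref{eq:split}, Lemma~\ref{L:B}(i) and the analogue of \eqref{eq:onestep} for $\eta^\circ$,
\[
\cG F_\circ=\binom k2(F_\circ^{\rm c}-F_\circ)-\frac{\theta_2}{2}\,p\,\partial_pF_\circ .
\]
Suppose $\omega'$ arises from $\omega$ by merging the active blocks $i$ and $j$. By the consistency in Lemma~\ref{L:B}(iv), the random partition defining $F_\circ(\omega',p)$ can be obtained from the one defining $F_\circ(\omega,p)$ by moving block $j$ into the class of block $i$. The two agree unless $i$ and $j$ were in different classes, so $|F_\circ^{\rm c}-F_\circ|\le C/(\alpha p)$. With Lemma~\ref{L:B}(iii), this gives
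\[
|\cG F_\circ|\le\frac{Ck^2}{\alpha p}\le\frac{C}{\alpha}\,\Lambda_k(p),\qquad k\ge2 .
\]
There are $k-1$ events up to time $T_2$, so Dynkin's formula proves \eqref{eq:strong} for $F_\circ$. Finally, $|F-F_\circ|\le\sum_{j=2}^k(\eta_j^\circ-\eta_j)\le C\sum_{j=2}^kx_j/j\le Ck/\alpha$.

\emph{Step 3: stopping.} For arbitrary $\alpha$, let
\[
\tau=T_2\wedge\inf\big\{t\ge0:\ p_t\ge\min(1/2,\,k_t/\alpha_+)\big\}.
\]
On $\{\tau<T_2\}$, the left side of \eqref{eq:strong} at $(\omega_\tau,p_\tau)$ is at most $\min(1,Ck_\tau/\alpha_+)\le C\mu(k_\tau,p_\tau)$. On $\{\tau=T_2\}$ it is zero. Its expectation is therefore at most $C\eps$, by Lemma~\ref{L:mom}. We apply the strong Markov property at $\tau$, and Dynkin's formula on $[0,\tau]$ with \eqref{eq:GF} and \eqref{eq:comp}, to get
\begin{equation}\label{eq:sum}
\big|\En[\Phi(\Pi)]-\En[F(\omega_0,p_0)]\big|\le C\eps+C\sum_{k=2}^{n_1}\En\Big[\frac{\alpha_+P_k^2}{k^2}+\frac{|P_k-x_k|}{k};\,T_k\le\tau\Big].
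\end{equation}
On $\{T_k\le\tau\}$ we have $P_k\le\min(1/2,k/\alpha_+)$, and in particular $P_k=\mu(k,P_k)$. It remains to bound the sum by $C\eps$.

\emph{Step 4: levels $k\le3\ell$.} On $\{T_k\le\tau\}$ the summand is at most $C(P_k+x_k)/k$, and $\sum_{k\le3\ell}x_k/k\le C\eps$. If $\ell=1$, there are at most two terms and Lemma~\ref{L:mom} applies directly. Otherwise $\ell=|\alpha|\eps$. If $\alpha>0$, then $P_k/k\le1/\alpha$, and these terms sum to at most $3\eps$. If $\alpha<0$, we use $\Lambda_k(p)\le Ck^2/p$, the Cauchy--Schwarz inequality, \eqref{eq:comp} and the last part of Lemma~\ref{L:mom}:
\[
\sum_{k\le3\ell}\En\Big[\frac{P_k}{k};T_k\le\tau\Big]\le\Big(3\ell\sum_k\En\Big[\frac{P_k^2}{k^2};T_k\le\tau\Big]\Big)^{1/2}\le C\Big(\ell\,\En\int_0^\tau p_t\,dt\Big)^{1/2}\le C\eps .
\]

\emph{Step 5: levels $k>3\ell$.} Such levels exist only if $3|\alpha|\eps<n_1$, that is, if $|\alpha|<n/2$. By Lemma~\ref{L:mom}, the terms $\alpha_+P_k^2/k^2$ contribute at most $C|\alpha|\eps^2/\ell\le C\eps$. By the same lemma and \eqref{eq:comp},
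\[
\En\int_0^{T_k\wedge\tau}p_t\,dt\le C\sum_{j\ge k}\frac{\eps^2}{j^2}\le\frac{C\eps^2}{k}.
\]
Consider $V(t)=V_1(k_t,p_t)=p_tk_t/(k_t+\theta_1)$. By \eqref{eq:V}, its drift is at most $C(1+|\alpha|)p_t$ in absolute value. Its jumps at level $j$ have size at most $Cp_t/j^2$, so its predictable quadratic variation grows at rate at most $Cp_t$. Hence
\[
\En|V(T_k\wedge\tau)-V(0)|\le C(1+|\alpha|)\frac{\eps^2}{k}+\frac{C\eps}{\sqrt k}\le C\eps\Big(\frac\ell k+\frac1{\sqrt k}\Big).
\]
We have $|V(T_k)-P_k|\le CP_k/k$ and $|V(0)-p_0|\le Cp_0/k$. Since $|\alpha|<n/2$, we also have $|\alpha|/n\le C\ell/k$ and $|x_k-n_1/n|\le(n_1/n)^2|\alpha|/k\le C\eps\ell/k$. Together with Lemma~\ref{L:post}(iii), these give
\[
\En\big[|P_k-x_k|;\,T_k\le\tau\big]\le C\eps\Big(\frac\ell k+\frac1{\sqrt k}\Big).
\]
After division by $k$, the sum over $k>3\ell$ is at most $C\eps$.

Since $\En[F(\omega_0,p_0)]=\E f(\omega_0,B^*)$, we have shown that
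\begin{equation}\label{eq:Bstar}
\dtv\big(\Pi,\cH_{n_1}(\eta,B^*)\big)\le C\eps .
\end{equation}
The function $f(\omega_0,\cdot)$ is regular, so Lemma~\ref{L:bin} allows us to replace $B^*$ by $\widehat B$.
\end{proof}

\begin{prop}[The order of the error is attained]\label{P:sharp}
If $\alpha=0$, $n_1\ge2$ and $\eps\le c$, then $\dtv(\Pi,\widehat\Pi)\ge c\,\eps$.
\end{prop}

\begin{proof}
Here $\widehat\Pi$ has the Ewens law with parameter $\theta_1(1-\eps)$, so it separates the copies $1$ and $2$ with probability $h_2(\eps)$. Follow only these two lineages in Proposition~\ref{P:process}. Let $T$ be the time of their first event and $P=p_T$. Then $\Pi$ separates them with probability $\En[h_2(P)]\le h_2(\En[P])$, because $h_2$ is concave.

At level $2$, \eqref{eq:V} shows that $\cG V_j$ is a negative constant times $V_j$. This gives $\En[P]\le C\eps$ and $\En\int_0^Tp_t^2\,dt\le C\eps^2$. Since $\En[T]\le\En[P]$ by \eqref{eq:comp}, the Cauchy--Schwarz inequality gives $\En\int_0^Tp_t\,dt\le C\eps^{3/2}$. Dynkin's formula for $V_1$ now yields
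\[
\En[P]\ge\frac{2+2\theta_1}{2+\theta_1}\,\bar p-C\eps^{3/2}.
\]
As $\bar p=m_1/m\ge\eps(1-C\eps)$, we get $\En[P]\ge(1+c)\eps$ for small $\eps$. The claim follows from \eqref{eq:rates}.
\end{proof}

\begin{cor}[Fixed allele count]\label{C:fixed}
Let $n_1\ge2$ be fixed, $n\to\infty$ and $\alpha/n\to\ta\in[-\infty,\infty]$. Put $a_*=\min(\ta_+,1)$. Then \eqref{eq:Klimit} holds and, for every partition $\pi$ of $[n_1]$,
\[
\Pn(\Pi=\pi)\to\ESF(\pi)\Big[(1-a_*)^{n_1}+\sum_{\sigma\in\pi}\sum_{b=1}^{|\sigma|}\binom{|\sigma|}{b}\frac{(\theta_1+1)^{(b-1)}}{(b-1)!}\,a_*^b(1-a_*)^{n_1-b}\Big].
\]
\end{cor}

\begin{proof}
We have $\eps\to0$ and $\eta_k\to\eta_k^\circ$, and $a\to a_*$ by Lemma~\ref{L:post}(iv). Apply Theorem~\ref{T:main} and \eqref{eq:urn}.
\end{proof}

\begin{remark}\rm
For $0<\ta<1$, Corollary~\ref{C:fixed} contradicts Theorem~4(ii) of \citet{FanWakeley2024}. Their Theorem~3, which is not affected, shows that $np_{t/n}$ converges on bounded time intervals to a solution of $dZ=\frac12(\theta_1+\ta Z)\,dt+\sqrt Z\,dW$. In the limit, events occur at rates proportional to $1/Z_t$. They deduce that all the frequencies $P_k$ tend to zero. However, $Z$ grows exponentially when $\ta>0$, and $\int_0^\infty dt/Z_t$ is finite with positive probability. Some of the limiting event times are then infinite, and the deduction does not apply to those events. Their heuristic derivation from the ancestral selection graph holds the ratio of $\alpha$ to the number of $A_2$ lineages fixed, although that number changes on the same time scale.
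\end{remark}

For $\ta=1$, Fan and Wakeley conjecture that $\En[p_0]$ decays like a power of $n$ with exponent between $0$ and $1$. The exponent is $1/2$, and Theorem~\ref{T:main} is accurate enough to give the leading term of $\Pn(K_1\ge2)$.

\begin{cor}[The critical window]\label{C:critical}
Let $n_1\ge2$ be fixed, $n\to\infty$ and $(\alpha-n)/\sqrt n\to\beta\in\R$. Let $Y$ have density proportional to $y^{m_1-1}e^{\beta y-y^2/2}$ on $(0,\infty)$. Then
\[
\sqrt n\,p_0\toL Y,\qquad\sqrt n\,\En[p_0]\to\E[Y],\qquad\sqrt n\,\Pn(K_1\ge2)\to n_1\theta_1\,\E[1/Y].
\]
\end{cor}

\begin{proof}
The density of $\sqrt n\,p_0$ is proportional to $y^{m_1-1}(1-y/\sqrt n)_+^{m_2-1}e^{\alpha y/\sqrt n}$. This converges to $y^{m_1-1}e^{\beta y-y^2/2}$, and for large $n$ it is bounded by $y^{m_1-1}e^{(|\beta|+1)y-y^2/4}$. Since $m_1>1$, dominated convergence gives the first two limits and also $\En[1/p_0]\sim\sqrt n\,\E[1/Y]$. By Lemma~\ref{L:post}(iv), $\sqrt n\,(1-a)\to(m_1-1)\E[1/Y]$. Thus $\P(\widehat B\le n_1-2)=O(1/n)$, and Theorem~\ref{T:main} gives $\Pn(K_1\ge2)=n_1(1-a)\eta_{n_1}+O(1/n)$. Finally, $\eta_{n_1}\to\theta_1/(m_1-1)$.
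\end{proof}

\subsection{Distance from the Ewens sampling formula}\label{sec:ewens}

\begin{thm}[Range of validity of the Ewens sampling formula]\label{T:ewens}
Let $L=\min(n_1,1+n/|\alpha|)$ and
\[
\Delta=\min\Big\{1,\ (\alpha_+\eps)^2+\eps\sqrt{1+\log L}\Big\}.
\]
Then $c\,\Delta\le\dtv(\Pi,\ESF)\le C\Delta$ for all $n_1\ge2$, $n_2\ge1$ and $\alpha\in\R$.
\end{thm}

For example, let $n\to\infty$. If $n_1$ is fixed, the Ewens approximation holds if and only if $\alpha_+=o(n)$. If $\alpha$ is fixed, it holds if and only if $n_1=o(n/\sqrt{\log n})$. If $\alpha/n\to\ta\in(-\infty,0)$, it holds if and only if $n_1=o(n)$.

\begin{proof}
Note that $L=n_1/\ell$. Write $H=1+\log L$ and $d=\dtv(\Pi,\ESF)$.

\emph{Upper bound.} By Lemma~\ref{L:mom}, $\P(\widehat B\ge2)\le(n_1a)^2\le C(\alpha_+\eps)^2$. The relative entropy of independent marks with means $\eta_k$, with respect to those with means $\eta_k^\circ$, is at most
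\[
\sum_{k=2}^{n_1}\frac{(\eta_k-\eta_k^\circ)^2}{\eta_k^\circ(1-\eta_k^\circ)}\le C\sum_{k=2}^{n_1}\frac{x_k^2}{k}\le C\eps^2H .
\]
Pinsker's inequality and Theorem~\ref{T:main} give $d\le C\Delta$.

\emph{The bound $d\ge c\min(1,\eps\sqrt H)$.} Let $I=\{k:\max(2,\ell/2)\le k\le n_1\}$. Then $\sum_{k\in I}1/k\ge cH$ and $|\sum_{k\in I}\eta_k^\circ-\theta_1\log L|\le C$. We first show that
\begin{equation}\label{eq:Pk}
\En[P_k]\le C(\eps+\ell/k)\qquad\text{and}\qquad\Pn(P_k\ge c\eps)\ge\tfrac12,\qquad k\in I .
\end{equation}
The first bound follows from Lemma~\ref{L:mom}, because $p\le(1+\alpha_+/k)\mu(k,p)$. For the second, let $\psi(p)=\log(1+\eps/p)$. We have $|p\psi'|\le1$, $|p^2\psi'|\le\eps$ and $|p^2\psi''|\le1$, so $\cG\psi\le C\ell/p$. By \eqref{eq:comp}, $\En\int_0^{T_k}dt/p_t\le2/(k-1)$. Localization, Fatou's lemma and Lemma~\ref{L:post}(ii) give $\En[\psi(P_k)]\le\En[\eps/p_0]+C\ell/k\le C$. Markov's inequality completes the proof of \eqref{eq:Pk}.

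Take independent uniform variables $U_k$, and put $\xi_k=\one_{\{U_k\le h_k(P_k)\}}$ and $\xi_k^\circ=\one_{\{U_k\le\eta_k^\circ\}}$. Build $\cH(\xi)$ and $\cH(\xi^\circ)$ on the same tree. They have the law of $\Pi$ and the Ewens law, respectively. Let $D_k$ be the size of the subtree of vertex $k$ before any edges are deleted. It is independent of $(P_j,U_j)_j$ and has mean $n_1/k$. Hence $\P(D_k>4L)\le\ell/(4k)\le1/2$ for $k\in I$.

Let $S(\xi)$ be the number of blocks of $\cH(\xi)$ of size at most $4L$. Changing $\xi_k$ from $0$ to $1$ splits a block in two. This never decreases $S$, and it increases $S$ if $D_k\le4L$. Let $S_k$ be the value of $S$ for the marks $(\xi_2,\ldots,\xi_{k-1},0,\xi_{k+1}^\circ,\ldots,\xi_{n_1}^\circ)$, and set
\[
\underline S=\sum_{j\in I}\xi_j\one_{\{D_j\le4L\}},\qquad\Sigma=\sum_{j\in I}\xi_j^\circ .
\]
Then $\underline S-1\le S_k\le S(\xi^\circ)$ and $\underline S\le\min(\Sigma,S(\xi^\circ))$. We have $\E|\Sigma-\theta_1\log L|\le C\sqrt H$, and by \eqref{eq:Pk},
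\[
\E[\Sigma-\underline S]\le C\sum_{j\in I}\frac{\eps+\ell/j}{j}\le C(1+\eps H).
\]
In the Feller coupling \citep{ArratiaEtAl1992}, the numbers of blocks of sizes $i=1,2,\ldots$ in an Ewens partition are bounded by Poisson variables with means $\theta_1/i$, apart from at most one block in total. Hence $\E[S(\xi^\circ)]\le\theta_1\log L+C$. Combining these estimates gives $\E|S_k-\theta_1\log L|\le u/8$, where $u=C(\sqrt H+\eps H)$.

Let $\phi$ increase linearly from $0$ to $1$ on $[\theta_1\log L-u,\ \theta_1\log L+u+1]$, and be constant on either side. We replace the marks $\xi_k$ by $\xi_k^\circ$ one at a time. Since $U_k$ is independent of $(P_k,D_k,S_k)$,
\[
d\ge\E\big[\phi(S(\xi^\circ))-\phi(S(\xi))\big]\ge\frac1{2u+1}\sum_{k\in I}\E\big[\eta_k^\circ-h_k(P_k);\ D_k\le4L,\ |S_k-\theta_1\log L|\le u\big].
\]
With probability at least $\frac14-\frac18$, the event in the $k$th term occurs and $P_k\ge c\eps$. By \eqref{eq:rates}, $d\ge c\,\eps H/u\ge c\min(1,\eps\sqrt H)$.

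\emph{The bound $d\ge c\min(1,\alpha_+\eps)^2$.} Let $\alpha>0$. The Ewens law separates the copies $1$ and $2$ with probability $\eta_2^\circ$. By \eqref{eq:Bstar}, the inequality $\eta\le\eta^\circ$ and Lemma~\ref{L:B}(iv), $\Pi$ separates them with probability at most
\[
\eta_2^\circ\big(1-\En[\sP_{2,\alpha p_0}(B=2)]\big)+C\eps .
\]
Lemma~\ref{L:B}(ii) gives $\sP_{2,\lambda}(B=2)\ge c\min(1,\lambda)^2$, and Lemma~\ref{L:post}(ii) gives $\Pn(p_0\ge c\eps)\ge1/2$. Hence $d+C\eps\ge c\min(1,\alpha\eps)^2$. We have already shown that $\eps\le Cd$, so the bound follows.
\end{proof}

\subsection{Age of the oldest latent mutation}\label{sec:age}

The next result shows that the lineages counted by $B^*$ do lead back to an ancient mutation.

\begin{thm}[Age of the oldest latent mutation]\label{T:age}
For all $n_1,n_2\ge1$ and $\alpha>0$,
\[
\sup_{t\ge1}\left|\Pn(T_1>t)-\Big(1-\frac{{}_1F_1(\theta_1;m;\alpha)}{{}_1F_1(m_1;m;\alpha)}\Big)\exp\Big\{-\frac{\theta_1\theta_2\,t}{2\alpha}\Big\}\right|\le\frac C\alpha .
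\]
In particular, if $n_1$ is fixed, $n\to\infty$ and $\alpha/n\to\ta>0$, then for every $t>0$,
\[
\Pn(T_1>\alpha t)\to\big[1-(1-\ta)_+^{\,n_1}\big]\,e^{-\theta_1\theta_2t/2}.
\]
\end{thm}

\begin{proof}
Let $\kappa=\theta_1\theta_2/(2\alpha)$ and $G(k,p)=\sP_{k,\lambda}(B\ge1)$ with $\lambda=\alpha p$, so that $G(0,p)=0$. For $f(b)=\one_{\{b\ge1\}}$ we have $Qf(b)=-\frac{\theta_1}{2}\one_{\{b=1\}}$. If $k\ge2$, then $\sP_{k,\lambda}(B=1)\le\sP_{2,\lambda}(B\le1)\le C/\lambda$. Thus \eqref{eq:key} and Lemma~\ref{L:B}(iii) give
\[
|\cG G+\kappa G|\le\frac{C}{\alpha p},\qquad k\ge2 .
\]
If $k=1$, then $\cG G=-\frac{\theta_2}{2}\lambda\partial_\lambda G$, and \eqref{eq:w} gives
\[
1-G=\sE_{1,\lambda}\Big[\frac{\theta_1}{N+\theta_1}\Big]\le\frac C\lambda,\qquad\lambda\partial_\lambda G=\sE_{1,\lambda}\Big[\frac{\theta_1\lambda}{(N+\theta_1)^{(2)}}\Big]=\frac{\theta_1}{\lambda}+O(\lambda^{-2}).
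\]
Here we used $1/(N+\theta_1)^{(2)}=1/(N+1)^{(2)}+O(1/(N+1)^{(3)})$ and the Poisson identity $\E[1/(N+1)^{(j)}]=\lambda^{-j}\P(N\ge j)$. Considering $p\ge1/2$ and $p<1/2$ separately, we get
\[
|\cG G+\kappa G|\le\frac C\alpha\,\frac{1-p}{p}+\frac C{\alpha^2},\qquad k=1 .
\]
There is at most one event at each level, so
\begin{equation}\label{eq:occupation}
\En\int_0^\infty\frac{\one_{\{k_t\ge2\}}}{p_t}\,dt\le2,\qquad\En\int_0^\infty\one_{\{k_t=1\}}\frac{1-p_t}{p_t}\,dt\le\frac2{\theta_1}.
\end{equation}
Let $g(t)=\En[G(k_t,p_t)]$. By \eqref{eq:rho}, $g(0)=1-\rho_0$ is the prefactor in the theorem. Dynkin's formula and \eqref{eq:occupation} give
\[
|g(t)-g(0)e^{-\kappa t}|\le\int_0^te^{-\kappa(t-s)}\,\En\big|(\cG G+\kappa G)(k_s,p_s)\big|\,ds\le\frac C\alpha+\frac C{\kappa\alpha^2}\le\frac C\alpha .
\]
Clearly $\Pn(T_1>t)\ge g(t)$. In the other direction, $1-G(k,p)\le C/(\alpha p)$ for all $k\ge1$. For $t\ge1$, monotonicity and \eqref{eq:occupation} therefore give
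\[
\Pn(T_1>t)\le\int_{t-1}^t\Pn(T_1>s)\,ds\le\int_{t-1}^tg(s)\,ds+\frac C\alpha\le g(0)e^{-\kappa t}+\frac C\alpha .
\]
The last statement follows from Lemma~\ref{L:bin}, applied to $\one_{\{b\ge1\}}$, and Lemma~\ref{L:post}(iv).
\end{proof}

Theorem~\ref{T:age} contains the exponential limits in Theorems~2 and~6 of \citet{FanWakeley2024}. Their argument uses the stationary mean of $(1-p)/p$, which is finite only when $\theta_1>1$. The proof above applies to all $\theta_1>0$.

\subsection{Common allele, strong selection}\label{sec:common}

On the clock $s=\int_0^tdu/p_u$, pairs of lineages coalesce at rate $1$ and each lineage mutates at rate $\theta_1(1-Z_s)/2$. Here $Z$ is the time-changed frequency, which solves
\begin{equation}\label{eq:Z}
dZ_s=Z_s\,v(Z_s)\,ds+Z_s\sqrt{1-Z_s}\,dW_s,\qquad Z_0=p_0 .
\end{equation}
Let $y$ solve the ordinary differential equation $y'=y\,v(y)$ with $y_0=\bar p$. Let $\Pi^y$ be the partition obtained when the mutation rate is replaced by the deterministic rate $\theta_1(1-y_s)/2$.

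\begin{thm}[Deterministic background]\label{T:common}
If $|\alpha|\to\infty$ and $\liminf\eps>0$, then $\dtv(\Pi,\Pi^y)\to0$.
\end{thm}

\begin{proof}
Put $\gamma=|\alpha|$, and note that $n_1\ge\eps\gamma\to\infty$. We construct both partitions from coupled Poisson processes of mutations on one Kingman coalescent, which is independent of $Z$. Two copies are in the same block when no mutation lies on the path between them.

Let $\mathcal N_s$ be the number of lineages of this coalescent. By Jensen's inequality, $u(s)=\E[\mathcal N_s-1]$ satisfies $u'\le-u(u+1)/2$. Hence
\[
\nu(s):=\E[\mathcal N_s;\,\mathcal N_s\ge2]\le\min\Big(n_1,\frac2{e^{s/2}-1}\Big)\le\frac4s .
\]
Given $Z$, the partitions differ with probability at most $\frac{\theta_1}{2}\int_0^\infty\nu(s)|Z_s-y_s|\,ds$. We show that this integral tends to zero in probability.

The part over $s>s_*$ is uniformly small when $s_*$ is large, so fix $s_*$. For $s\le R/\gamma$, Gronwall's inequality and Lemma~\ref{L:post}(i) give $\En|Z_s-y_s|\le e^{CR}(n_1^{-1/2}+\sqrt s)$. The part over $[0,R/\gamma]$ therefore tends to zero for each $R$. By the Cauchy--Schwarz inequality, the part over $[R/\gamma,s_*]$ is at most $4(\gamma/R)^{1/2}(\int_0^{s_*}(Z_s-y_s)^2ds)^{1/2}$. It thus suffices to prove that
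\begin{equation}\label{eq:tight}
\gamma\int_0^{s_*}(Z_s-y_s)^2\,ds=O_P(1),
\end{equation}
where $O_P(1)$ means bounded in probability. Below, $U$ stands for either $Z$ or $y$. Each estimate holds with or without the noise term in \eqref{eq:Z}. Constants may now depend on $s_*$ and on a small number $\delta>0$.

\emph{Case $\alpha>0$.} The process $e^{-s}(1/U_s+\theta_2)$ is a supermartingale, and its initial mean is bounded by Lemma~\ref{L:post}(ii). So $U$ stays above $\delta$ on $[0,s_*]$, except with a probability which tends to zero with $\delta$, uniformly along the sequence. While $U\ge\delta$, its drift is at least $\frac12[\gamma\delta^2(1-U)-\theta_2]$. Hence $\gamma\int_0^{s_*}(1-U_s)\,ds=O_P(1)$, which gives \eqref{eq:tight}.

\emph{Case $\alpha<0$.} Let $\zeta=\inf\{s:U_s\le\delta\}$. The drift of $U$ is at most $\frac12[\theta_1U-\gamma U^2(1-U)]$. It follows that $\gamma\,\En\int_0^{s_*}U_s^2(1-U_s)\,ds\le C$, and that $e^{-\theta_1s/2}U_s$ is a supermartingale. The latter shows that $U$ reaches $1/2$ during $[\zeta,s_*]$ with probability at most $2\delta e^{\theta_1s_*/2}$. Outside this event,
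\[
\gamma\int_0^{s_*}\big(U_s-\one_{\{s<\zeta\}}\big)^2ds=O_P(1).
\]
Since $\delta$ is arbitrary, \eqref{eq:tight} will follow if the values of $\gamma\zeta$ for $Z$ and for $y$ differ by $O_P(1)$. We claim that
\begin{equation}\label{eq:hit}
\tfrac12\gamma\zeta=\log\gamma-\log\big(\theta_2+\gamma(1-U_0)\big)+O_P(1).
\end{equation}
This is enough, because $(1-p_0)/(1-\bar p)$ and its reciprocal are both $O_P(1)$ by Lemma~\ref{L:post}(i).

The claim is trivial if $U_0\le\delta$. Otherwise put $z=\gamma(1-U)$, so that the drift of $U$ is $\frac12[\theta_1U(1-U)-U^2(\theta_2+z)]$. Before time $\zeta$, the drift of $-1/(4+z)$ is at least
\[
\frac\gamma2\,U^2\,\frac{(\theta_2+z)(4+z)-2z}{(4+z)^3}-C\ \ge\ \frac{c\,\gamma}{1+z}-C .
\]
Hence $\En\int_0^{\zeta\wedge s_*}\gamma/(1+z_s)\,ds\le C$. Now apply It\^o's formula to $\Psi=\log(\theta_2+z)+1/U-\log U$. Before time $\zeta$, the first-order terms give the drift $\frac\gamma2U^2+\frac\gamma2(1-U^2)+O(1)$. The second-order terms and the rate of quadratic variation are both $O(1+\gamma/(1+z))$. Therefore
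\[
\tfrac12\gamma(\zeta\wedge s_*)=\Psi_{\zeta\wedge s_*}-\Psi_0+O_P(1).
\]
The right side is at most $\log\gamma+O_P(1)$, so $\zeta<s_*$ with probability tending to one. On that event $\Psi_\zeta=\log\gamma+O(1)$, which proves \eqref{eq:hit}.
\end{proof}

\section{Discussion}

Suppose that $n/n_1+|\alpha|\to\infty$. Along subsequences, either $\eps\to0$ or the assumptions of Theorem~\ref{T:common} hold. Theorems~\ref{T:main} and~\ref{T:common} therefore give the asymptotic law of the latent mutations whenever the allele is rare or selection is strong, with no relation assumed between $n_1$, $n_2$ and $\alpha$. For a common allele under bounded selection we offer no simplification of Proposition~\ref{P:process}. Theorem~\ref{T:ewens} shows that the Ewens sampling formula fails in that case.

The two terms in Theorem~\ref{T:ewens} have different causes. The term $\eps\sqrt{1+\log L}$ arises because only $A_2$ individuals can give rise to new mutations to $A_1$. It is present without selection, and it is small for rare deleterious alleles however strong selection is. This supports the use of the Ewens sampling formula in the cases which \citet{FanWakeley2024} identify as empirically relevant. The term $(\alpha_+\eps)^2$ reflects the chance that two lineages are ancient. It shows that positive selection is washed out only when $\alpha$ is small compared with $n/n_1$, the reciprocal of the sample frequency.

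We have assumed constant population size and no dominance. For varying population size, \citet[Section~3.4]{FanWakeley2024} conjecture that scenario (iii) behaves like scenario (ii) whenever the posterior frequency concentrates at zero. Corollary~\ref{C:fixed} shows that this criterion is insufficient already for a stationary population of constant size. A correct criterion must also take account of whether the allele was common in the recent past, and we leave this open.

\appendix

\section{Proofs of Lemma \ref{L:post}, Lemma \ref{L:B} and Lemma \ref{L:bin}}\label{sec:proofs}

We use a special case of a classical moment inequality for log-concave functions \citep{Borell1973}. Let $g(x)=(1-x)^re^{\beta x}$ with $r>0$ and $\beta\in\R$, and let $J(s)=\Gamma(s)^{-1}\int_0^1x^{s-1}g(x)\,dx$. Then
\begin{equation}\label{eq:lc}
J(s)/J(s+1)\quad\text{is increasing in }s>0 .
\end{equation}
Indeed, integration by parts shows that this ratio is the mean of the increasing function $-g'/g$ under the density proportional to $x^sg(x)$. That density is stochastically increasing in $s$.

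\begin{proof}[Proof of Lemma \ref{L:post}]
Applying \eqref{eq:lc} to the density of $p_0$ gives $\En[p_0^2]\le(1+1/m_1)\bar p^{\,2}$. Applying it to the density of $1-p_0$ gives $(1-\bar p)\,\En[1/(1-p_0)]\le m_2/(m_2-1)$. Since $m_i-1\ge cn_i$, part (i) follows.

As $m_1,m_2>1$, integration by parts in \eqref{eq:post} gives the three identities
\begin{gather*}
m\bar p=m_1+\alpha\,\En[p_0(1-p_0)],\\
(m_1-1)\,\En\Big[\frac{1-p_0}{p_0}\Big]=m_2-\alpha(1-\bar p),\qquad(m_2-1)\,\En\Big[\frac{p_0}{1-p_0}\Big]=m_1+\alpha\bar p .
\end{gather*}
The second gives the bound on $\En[1/p_0]$. If $\alpha\le0$, the third gives $\bar p\le\min\{1,m_1/(m_2-1+|\alpha|)\}\le C\eps$. The first gives $|m\bar p-m_1|\le|\alpha|\bar p$. If $|\alpha|\le n/2$, this implies $\bar p\le2m_1/m\le C\eps$ and $|\bar p-m_1/m|\le C\eps|\alpha|/n$. In this case also $|m_1/m-n_1/n|\le C/n\le C\eps/n_1$. Together with the variance bound, these prove (ii) and (iii).

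Let $\alpha>0$. The second identity is the formula for $1-a$, so $a<1$, and $0<a<\alpha/m_2$ by definition. The first identity gives $m\bar p\le m_1+\alpha\bar p(1-\bar p)$. Substituting $1-\bar p=m_2a/\alpha$ turns this into $(1-a)(\alpha-m_2a)\le m_1a$. Finally, $(\min(1,\alpha/m_2)-a)^2\le(1-a)(\alpha/m_2-a)\le m_1/m_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:B}]
Write $w(b)=w(b\mid k,N)$. From \eqref{eq:w},
\[
2r_k\,w(b\mid k-1,N)=(k-b)(\theta_1+k+N-1)\,w(b),\qquad 2r_{b+1}\,w(b+1)=(k-b)(N-b)\,w(b).
\]
The right sides differ by $2(r_k-r_b)w(b)$, so
\[
r_k\big[w(b\mid k-1,N)-w(b)\big]=r_{b+1}w(b+1)-r_bw(b).
\]
Summing over $b$ and using $w(0\mid0,N)=1$ shows that $w$ is a probability distribution. Put $\bar f(k,N)=\sum_bw(b\mid k,N)f(b)$. Since $w$ is symmetric in $k$ and $N$,
\begin{equation}\label{eq:inter}
r_k\big[\bar f(k-1,N)-\bar f(k,N)\big]=\overline{Qf}(k,N)=r_N\big[\bar f(k,N-1)-\bar f(k,N)\big].
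\end{equation}
If $f$ is increasing then $Qf\le0$, which proves the stochastic monotonicity. For bounded $g$, we have the Poisson identities $\partial_\lambda\E[g(N)]=\E[g(N+1)-g(N)]$ and $\E[Ng(N)]=\lambda\E[g(N+1)]$. They give
\[
\E\big[r_N(g(N)-g(N-1))\big]=\tfrac12\big[\lambda^2\partial_\lambda^2+\lambda(\theta_1+\lambda)\partial_\lambda\big]\E[g(N)].
\]
Taking expectations in \eqref{eq:inter} proves (i).

For $j\le\min(k,N)$, the product $b_{[j]}w(b\mid k,N)$ equals $k_{[j]}N_{[j]}/(\theta_1+k+N-j)^{(j)}$ times the probability \eqref{eq:w} with $(b,k,N,\theta_1)$ replaced by $(b-j,k-j,N-j,\theta_1+j)$. Hence
\begin{equation}\label{eq:condmom}
\sE_{k,\lambda}[B_{[j]}\mid N]=\frac{k_{[j]}\,N_{[j]}}{(\theta_1+k+N-j)^{(j)}}\qquad\text{for }N\ge j,
\end{equation}
and the conditional moment is zero for $N<j$. Shifting $N$ by $j$ proves (ii).

If $f$ is regular, then $|Qf(b)|\le\theta_1b/2$. As $B\le N$, this gives the first bound in (iii). By \eqref{eq:inter} and \eqref{eq:condmom},
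\[
|\lambda\partial_\lambda\tilde f|=\lambda\,\Big|\E\Big[\frac{\overline{Qf}(k,N+1)}{r_{N+1}}\Big]\Big|\le\E\Big[\frac{\theta_1\lambda k}{(N+\theta_1)(N+\theta_1+k)}\Big]\le C\min(\lambda,k/\lambda),
\]
where we used $\E[1/(N+1)^{(2)}]\le\lambda^{-2}$. For $f(b)=\one_{\{b\ge1\}}$ we have $|Qf|\le\theta_1/2$, and the same formula gives the bound $C/\lambda$.

For (iv), multiply \eqref{eq:urn} by $w(b\mid k,N)$ and sum over $b\ge1$. The Lah identity $\sum_{b=1}^s\binom sb\frac{(s-1)!}{(b-1)!}N_{[b]}=N^{(s)}$ shows that the sum is
\[
\frac{N^{(|\sigma|)}\prod_{\sigma'\ne\sigma}\theta_1(|\sigma'|-1)!}{(\theta_1+N)^{(k)}}.
\]
The term $b=0$ contributes $\prod_{\sigma'\in\pi}\theta_1(|\sigma'|-1)!\,/(\theta_1+N)^{(k)}$. These are the probabilities for $k$ draws from Hoppe's urn when it initially holds $N$ balls of one color, according to whether that color forms the block $\sigma$ or is never drawn. The draws are sequential, so the laws are consistent. The first two draws have different colors with probability
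\[
\frac{\theta_1(2N+\theta_1)}{(N+\theta_1)(N+\theta_1+1)}\le\frac{2\theta_1}{N+1},
\]
whose mean is at most $2\theta_1/\lambda$. By the definition of $\cH_2$, this mean equals $\eta_2^\circ\,\sP_{2,\lambda}(B\le1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bin}]
Write $k=n_1$. If $N$ is Poisson with mean $\alpha p_0$ and $p_0$ has density \eqref{eq:post}, then
\[
\P(N=i)=\frac{1}{{}_1F_1(m_1;m;\alpha)}\,\frac{m_1^{(i)}\,\alpha^i}{m^{(i)}\,i!}.
\]
(Laws of this form also arise as stationary laws of the dual process of \citealp{SantEtAl2026}.) Multiplying by \eqref{eq:w} cancels the factor $\Gamma(m_1+i)$, and summing over $i$ gives \eqref{eq:rho}. In the same way, \eqref{eq:condmom} gives
\[
\E[B^*_{[j]}]=k_{[j]}\,a_j,\qquad a_j=\frac{\alpha^j\,\En[(1-p_0)^j]}{m_2^{(j)}}.
\]
Thus $a_1=a$, which settles the case $k=1$. Jensen's inequality gives $a^2-a_2\le a^2/m_2$.

Let $k\ge2$ and let $f$ be regular. Since $\min\{1,k/\max(m_2,\alpha)\}\le3\eps$, it suffices to bound the error by $Ck/\max(m_2,\alpha)$.

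Suppose first that $\alpha\ge2m_2$. We have $|f(b)-f(k)|\le C(k-b)/k$, by regularity if $b\ge k/2$ and by boundedness otherwise. Both $B^*$ and $\widehat B$ have mean $ka$, so the error is at most $C(1-a)$. By Lemma~\ref{L:post}(iv), $1-a\le2m_1/\alpha$, as required.

Suppose now that $\alpha<2m_2$. We use Stein's method for the binomial law \citep{Ehm1991}, with the generator approach of \citet{Barbour1988}. Let $\pi_b=\P(\widehat B=b)$. The equation
\[
a(k-b)\varphi(b)-(1-a)\,b\,\varphi(b-1)=f(b)-\E f(\widehat B),\qquad 0\le b\le k,
\]
has a unique solution $\varphi$ on $\{0,\ldots,k-1\}$, given by
\[
\varphi(b)=\frac{\sum_{i\le b}\pi_i\,(f(i)-\E f(\widehat B))}{a(k-b)\,\pi_b}=-\int_0^\infty e^{-t}\,\E\big[f(Y_t+1)-f(Y_t)\big]\,dt .
\]
Here $Y_t$ is the sum of $k-1$ independent indicators, of which $b$ start at $1$, and each is resampled from the Bernoulli$(a)$ law at rate $1$.

We claim that $|\varphi|\le C/(ka)$. If $b<ka/2$, then $\pi_{i-1}/\pi_i\le1/2$ for $i\le b$, and the first expression gives $|\varphi(b)|\le4/(ka)$. If $b\ge ka/2$, then $\E[Y_t]\ge\min(b,(k-1)a)\ge ka/2$. Since $\E[1/(1+Y_t)]\le\int_0^1e^{-x\E[Y_t]}dx\le1/\E[Y_t]$, the second expression and regularity prove the claim.

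Evaluating the Stein equation at $B^*$ gives
\[
\E f(B^*)-\E f(\widehat B)=k\sum_{b=0}^{k-1}d_b\,\varphi(b),\qquad d_b=\binom{k-1}{b}\big[a\rho_b-(1-a)\rho_{b+1}\big].
\]
The first two moments of $B^*$ show that $\sum_bd_b=0$ and $\sum_bb\,d_b=(k-1)(a^2-a_2)$. By Euler's integral for ${}_1F_1$, $\rho_b$ is proportional to $\alpha^bJ(\theta_1+b)$ with $g(x)=(1-x)^{m-\theta_1-1}e^{\alpha x}$. By \eqref{eq:lc}, $\rho_b/\rho_{b+1}$ is increasing. Hence $d_b$ changes sign at most once, from negative to positive, and all its partial sums are nonpositive. Summation by parts now gives
\[
|\E f(B^*)-\E f(\widehat B)|\le2k\,\max|\varphi|\sum_bb\,d_b\le\frac Ca\,\frac{ka^2}{m_2}\le\frac{Ck}{m_2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arratia et~al.(1992)]{ArratiaEtAl1992}
Arratia, R., Barbour, A.D., Tavar\'e, S., 1992. Poisson process approximations for the Ewens sampling formula. Ann. Appl. Probab. 2, 519--535.

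\bibitem[Barbour(1988)]{Barbour1988}
Barbour, A.D., 1988. Stein's method and Poisson process convergence. J. Appl. Probab. 25A, 175--184.

\bibitem[Barton et~al.(2004)]{BartonEtAl2004}
Barton, N.H., Etheridge, A.M., Sturm, A.K., 2004. Coalescence in a random background. Ann. Appl. Probab. 14, 754--785.

\bibitem[Borell(1973)]{Borell1973}
Borell, C., 1973. Complements of Lyapunov's inequality. Math. Ann. 205, 323--331.

\bibitem[Burden and Griffiths(2024)]{BurdenGriffiths2024}
Burden, C.J., Griffiths, R.C., 2024. Coalescence and sampling distributions for Feller diffusions. Theor. Popul. Biol. 155, 67--76. arXiv:2210.12894.

\bibitem[Ehm(1991)]{Ehm1991}
Ehm, W., 1991. Binomial approximation to the Poisson binomial distribution. Statist. Probab. Lett. 11, 7--16.

\bibitem[Etheridge et~al.(2006)]{EtheridgeEtAl2006}
Etheridge, A., Pfaffelhuber, P., Wakolbinger, A., 2006. An approximate sampling formula under genetic hitchhiking. Ann. Appl. Probab. 16, 685--729.

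\bibitem[Ewens(1972)]{Ewens1972}
Ewens, W.J., 1972. The sampling theory of selectively neutral alleles. Theor. Popul. Biol. 3, 87--112.

\bibitem[Fan and Wakeley(2024)]{FanWakeley2024}
Fan, W.-T., Wakeley, J., 2024. Latent mutations in the ancestries of alleles under selection. Theor. Popul. Biol. 158, 1--20. arXiv:2306.08142.

\bibitem[Favero and Jenkins(2024)]{FaveroJenkins}
Favero, M., Jenkins, P.A., 2024. Sampling probabilities, diffusions, ancestral graphs, and duality under strong selection. arXiv:2312.17406.

\bibitem[Hermisson and Pfaffelhuber(2008)]{HermissonPfaffelhuber2008}
Hermisson, J., Pfaffelhuber, P., 2008. The pattern of genetic hitchhiking under recurrent mutation. Electron. J. Probab. 13, 2069--2106.

\bibitem[Hoppe(1984)]{Hoppe1984}
Hoppe, F.M., 1984. P\'olya-like urns and the Ewens' sampling formula. J. Math. Biol. 20, 91--94.

\bibitem[Joyce(1995)]{Joyce1995}
Joyce, P., 1995. Robustness of the Ewens sampling formula. J. Appl. Probab. 32, 609--622.

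\bibitem[Joyce and Tavar\'e(1995)]{JoyceTavare1995}
Joyce, P., Tavar\'e, S., 1995. The distribution of rare alleles. J. Math. Biol. 33, 602--618.

\bibitem[Pennings and Hermisson(2006)]{PenningsHermisson2006}
Pennings, P.S., Hermisson, J., 2006. Soft sweeps II: molecular population genetics of adaptation from recurrent mutation or migration. Mol. Biol. Evol. 23, 1076--1084.

\bibitem[Sant et~al.(2026)]{SantEtAl2026}
Sant, J., Jenkins, P.A., Ruggiero, M., 2026. A tractable transition function for the Wright--Fisher diffusion with selection via gamma duality. arXiv:2611.08623.

\bibitem[Saunders et~al.(1984)]{SaundersEtAl1984}
Saunders, I.W., Tavar\'e, S., Watterson, G.A., 1984. On the genealogy of nested subsamples from a haploid population. Adv. Appl. Probab. 16, 471--491.

\bibitem[Wakeley(2008)]{Wakeley2008}
Wakeley, J., 2008. Conditional gene genealogies under strong purifying selection. Mol. Biol. Evol. 25, 2615--2626.

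\bibitem[Wakeley et~al.(2023)]{WakeleyEtAl2023}
Wakeley, J., Fan, W.-T., Koch, E., Sunyaev, S., 2023. Recurrent mutation in the ancestry of a rare variant. Genetics 224, iyad049.

\end{thebibliography}

\end{document}
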